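\documentclass[twocolumn,aps,prd,amsfonts,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\cp}[1]{\ensuremath{\mathbb{CP}^{#1}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bb}[1]{\mathbf{#1}}

\begin{document}

\title{Anomaly-Free Matter and Unification\\ in the \cp{k} Nonlinear $\sigma$-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Matter in a \cp{k} nonlinear sigma model (NLSM) has quantized charges. Hellerman, Kehayias and Yanagida showed that for $k=2,3$ anomaly cancellation then leads to a generation of the Standard Model (SM), if one starts from a single quark multiplet and adds as little matter as possible. We drop both assumptions and find all anomaly-free spectra, for every $k$ and for arbitrary representations. For $k\le3$ each one is, up to vector-like matter, a sum of Georgi-Glashow families $\Lambda^2\bb{N}\oplus(N-4)\bar{\bb{N}}$, of which the SM generation is the case $N=5$. With the SM gauge algebra, twelve families always suffice. For every $k$, a spectrum is anomaly free if and only if it descends, up to vector-like matter, from an anomaly-free theory with a semisimple gauge group. For the unbroken group $U(k)$, the semisimple group can always be taken simply connected if and only if $k\le5$. We also show that some number of copies of any anomaly-free spectrum descends from a single $SU(N)$.
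\end{abstract}

\maketitle

\section{Introduction}

Every electric charge measured so far is a multiple of one unit. The classic explanations are the Dirac monopole \cite{Dirac} and the embedding of the Standard Model (SM) in a unified group, either simple \cite{GG} or semisimple \cite{PS}. A Grand Unified Theory (GUT) quantizes hypercharge, and it also arranges quarks and leptons into a generation whose anomalies cancel. It is natural to ask whether the same can be achieved without unification.

Hellerman, Kehayias and Yanagida \cite{HKY1,HKY2} obtained charge quantization from a \cp{k} nonlinear sigma model (NLSM) whose unbroken group contains hypercharge. Related consistency conditions for K\"ahler cosets were studied in \cite{GN}. In the \cp2 and \cp3 models, Ref.~\cite{HKY2} went on to derive the content of a generation from anomaly cancellation, in the spirit of \cite{Geng}. The derivation starts from one quark multiplet and assumes the smallest representations and the least matter.

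This leaves two questions. The first is whether the structure of a generation comes from consistency or only from minimality. The second concerns the difference from a GUT. Matter in an NLSM need not fill multiplets of a larger group, so one may expect many chiral spectra that no unified theory can produce.

Earlier work supports that expectation when the number of fermions is restricted. The anomaly equations for a fixed number of multiplets define cubic varieties \cite{CDF,GNg}, while the charges that fit in a semisimple extension of the SM with no new fermions \cite{AGT} lie on finitely many planes. Davighi and Tooby-Smith find such an extension for about $2.5\%$ of the anomaly-free $U(1)$ extensions of the SM with charges up to 10 \cite{Flat}. Herms and Ruhdorfer find that at most about one percent of the SM-like chiral spectra in their samples fit in a simple group. The fraction grows only by a small factor when vector-like fermions are added up to a total dimension of 30 \cite{HR}. In the opposite direction, restricting a non-abelian theory and discarding vector-like matter is a known way to produce chiral spectra \cite{Georgi,dGH}, and it has been explored in detail for the SM spectrum itself \cite{Fonseca,ANR}. It is also known that any chiral set can be enlarged to an anomaly-free one \cite{BDS}. To our knowledge, it has not been determined which anomaly-free spectra arise by restriction.

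In this work we answer both questions, with no bound on the charges, the representations or the number of fields. All statements are up to vector-like matter.
\begin{itemize}
\item For $k\le3$, and in particular in the \cp2 and \cp3 versions of the SM, every anomaly-free spectrum is a sum of Georgi-Glashow families. For the SM gauge algebra at most twelve are needed.
\item For every $k$, every anomaly-free spectrum is the restriction of an anomaly-free semisimple theory whose fermions all obey the NLSM quantization rule.
\item For gauge group $U(k)$, the semisimple group can always be chosen simply connected if $k\le5$. For each $k\ge6$ we give a spectrum for which it cannot.
\item Some multiple of any anomaly-free spectrum is the restriction of an anomaly-free $SU(N)$ theory.
\end{itemize}

We review the quantization rule, solve the anomaly equations and construct the unified theories in Sec.~\ref{sec:cpk}. In Sec.~\ref{sec:pheno} we specialize to the SM and then find the threshold at $k=6$. We conclude in Sec.~\ref{sec:conc}.

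\section{Anomaly-Free Matter in \cp{k} Models}
\label{sec:cpk}

\subsection{Review of charge quantization}

The \cp{k} model is the coset $SU(k+1)/U(k)$. If the Nambu-Goldstone bosons (NGBs) have charge 1, a multiplet of $k$-ality $T$ has charge \cite{HKY2}
\begin{equation}
\label{eq:rule}
q=\frac{kn+T}{k+1},\qquad n\in\mathbb{Z}.
\end{equation}
Give the defining representation $V$ of $U(k)$ central charge 1. The NGBs form $V\otimes\det V$, of central charge $k+1$, and eq.~\eqref{eq:rule} says that the central charge of a multiplet equals $T$ modulo $k$. The rule therefore states that matter is a representation of the group $U(k)$, and not only of its Lie algebra, as in the coset construction \cite{CCWZ}.

To include other gauge factors, we let $H$ be any closed connected group with
\begin{equation}
\label{eq:H}
\prod_a SU(n_a)\subseteq H\subseteq\prod_a U(n_a).
\end{equation}
This covers $U(k)$, the groups $U(2)\times SU(3)$ and $U(3)\times SU(2)$ of the \cp2 and \cp3 versions of the SM, and the unbroken group of every Grassmannian or flag manifold of $SU(n)$. Any number of $U(1)$ factors is allowed.

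A spectrum of left-handed fermions is an element $\Psi$ of the representation ring $R(H)$. In a supersymmetric model it includes the partners of the NGBs. For $X$ in the complexified Lie algebra, write
\begin{equation}
\mathrm{tr}_\Psi\,e^X=\sum_{n\ge0}\ch_n(\Psi),
\end{equation}
with $\ch_n$ of degree $n$ in $X$. As in \cite{HKY2}, \emph{anomaly free} refers to the local gravitational and gauge anomalies:
\begin{equation}
\ch_1(\Psi)=\ch_3(\Psi)=0.
\end{equation}
We write $\Psi\simeq\Psi'$ if $\Psi-\Psi'$ is self-conjugate, and call such a difference vector-like.\footnote{A self-conjugate representation has an invariant mass unless it contains an unpaired pseudoreal multiplet. There are no pseudoreal multiplets for $U(k)$, $U(2)\times SU(3)$ or $S(U(3)\times U(2))$. For $U(3)\times SU(2)$ they are certain neutral multiplets of half-integer isospin.} Since $-\Psi\simeq\bar\Psi$, a negative multiplicity simply stands for the conjugate multiplet.

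A \emph{completion} of $\Psi$ consists of a compact connected semisimple group $\hat G$, a homomorphism $H\to\hat G$, and an anomaly-free representation $U$ of $\hat G$ with
\begin{equation}
U|_H\simeq\Psi .
\end{equation}
The homomorphism can always be made injective by adding a factor $SU(n)\supset H$ with no fermions. If $\Psi$ is an actual representation with no self-conjugate summand, then $U|_H$ is $\Psi$ plus vector-like matter.

Let $\UU\subseteq R(H)$ be the set of spectra that have a completion. It is an additive group, since we can take products of groups and conjugates of representations. It contains the self-conjugate elements, it is preserved by pullback along homomorphisms, and all its elements are anomaly free.

\subsection{Solving the anomaly equations}
\label{sec:solve}

Let $F_n\subseteq R(H)$ be the ideal on which $\ch_0,\dots,\ch_{n-1}$ vanish, so that $F_mF_n\subseteq F_{m+n}$. The ideal $F_2$ consists of the elements of dimension zero and trivial determinant. We will work modulo
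\begin{equation}
P=F_2F_2,\qquad J=P+\{\text{self-conjugate elements}\},
\end{equation}
where $F_2F_2$ means sums of products.

Convenient generators are given by the $\gamma$-operations of $K$-theory \cite{AT}. For a representation $W$ with eigenvalues $t_1,\dots,t_n$, let $\gamma_j(W)$ be the $j$th elementary symmetric function of the $t_i-1$. Then
\begin{equation}
\label{eq:gamma}
\Lambda^jW=\sum_{h=0}^j\binom{n-h}{j-h}\gamma_h(W).
\end{equation}
Let $V_a$ be the defining representation of $U(n_a)$, and put $\gamma_{a,j}=\gamma_j(V_a)$. Let $L_i$ be a basis of the one-dimensional representations of $H$, and put $\ell_i=L_i-1$.

Every irreducible representation of $H$ is restricted from $\prod U(n_a)$, and $\det V_a=\sum_{j\ge0}\gamma_{a,j}$. Hence $R(H)$ is generated by the $L_i^{\pm1}$ and the $\gamma_{a,j}$ with $2\le j\le n_a$. Give $\ell_i$ weight 1 and $\gamma_{a,j}$ weight $j$. Their leading terms are $x_i=\ch_1(L_i)$ and $c_{a,j}$, the $j$th elementary symmetric function of the eigenvalues of $X$ on $V_a$. These leading terms are algebraically independent, while $c_{a,1}$ is an integer combination of the $x_i$.

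Any element of $R(H)$, multiplied by a suitable one-dimensional representation, is an integer polynomial in the $\ell_i$ and $\gamma_{a,j}$. It follows that $F_n$ is the ideal generated by the monomials of weight at least $n$. It also follows that $\ch_n$ of an element of $F_n$ is an integer polynomial in the $x_i$ and $c_{a,j}$.

Now let $\Psi$ be anomaly free, and put $u=\Psi-\dim\Psi\in F_2$. There are integers $m_a,m_{ij}$ such that $u-u_0\in F_3$, where
\begin{equation}
u_0=\sum_a m_a\gamma_{a,2}+\sum_{i\le j}m_{ij}\ell_i\ell_j .
\end{equation}
Since $\ch_3(u)=0$, the polynomial $\ch_3(u_0)=-\ch_3(u-u_0)$ has integer coefficients. Direct expansion gives
\begin{align}
2\,\ch_3(u_0)={}&\sum_a m_a(c_{a,1}c_{a,2}-3c_{a,3})\nonumber\\
&+\sum_{i\le j}m_{ij}(x_i^2x_j+x_ix_j^2).
\end{align}
So $m_{ij}$ is even for $i<j$. Also $m_a$ is even, unless $n_a=2$ and $\det V_a=M^2$ for a one-dimensional representation $M$.

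These are exactly the values of $\ch_2$ that vector-like matter can supply. The pairs $L+\bar L$, with $L$ one-dimensional, give $x_i^2$ and $2x_ix_j$ as integer combinations. The pair $V_a+\bar V_a$ gives $c_{a,1}^2-2c_{a,2}$. In the exceptional case $V_a\otimes\bar M$ is self-conjugate and gives $\ch_1(M)^2-c_{a,2}$. We can thus subtract from $u$ a self-conjugate element of dimension zero with the same $\ch_2$, and what remains lies in $F_4$. Every element of $F_4$ is anomaly free, so
\begin{equation}
\label{eq:F4}
\Psi\text{ is anomaly free}\iff\Psi\simeq u\ \text{ for some }u\in F_4 .
\end{equation}

Most of $F_4$ lies in $P$. A monomial of weight at least 4 splits into two factors of weight at least 2, unless it is one of
\begin{equation}
\label{eq:list}
\gamma_{a,j}\quad(j\ge4),\qquad\ell_i\gamma_{a,j}\quad(j\ge3).
\end{equation}
Since $R(H)=\mathbb{Z}+\sum_i\mathbb{Z}\ell_i+F_2$, the monomials \eqref{eq:list} span $F_4$ additively modulo $P$. Those of weight at least 5 span $F_5$ modulo $P$.

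\subsection{\cp1, \cp2 and \cp3}
\label{sec:low}

Let $W$ be an $N$-dimensional representation of $H$ with trivial determinant, that is, a homomorphism $H\to SU(N)$. Its \emph{Georgi-Glashow family} is
\begin{equation}
\GG(W)=\Lambda^2W+(N-4)\bar W ,
\end{equation}
the restriction of the familiar anomaly-free $SU(N)$ spectrum. Adding a singlet to $W$ changes $\GG(W)$ only by vector-like matter, so we may assume $N\ge5$. Also $-\GG(W)\simeq\GG(\bar W)$.

Write $w=W-N\in F_2$, and likewise $w'=W'-N'$ for a second such representation. Then
\begin{align}
&\GG(W\oplus W')-\GG(W)-\GG(W')\nonumber\\
&\qquad=WW'+N'\bar W+N\bar W'\simeq ww' .
\label{eq:polar}
\end{align}
Every element of $F_2$ has the form $w'-w''$. To see this, write it as a difference of two representations with the same dimension and determinant, and add the inverse of that determinant to both. Hence every element of $J$ is equivalent to a sum of families, and $J\subseteq\UU$. This holds for any compact connected group.

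Next consider $\ell\gamma_{a,3}$, where $\ell=L-1$ and $L$ is one-dimensional. Put $v=V_a-\det V_a-n_a+1\in F_2$. Since $\ell+\bar\ell=-\ell\bar\ell\in F_2$, we have
\begin{equation}
\ell(v-\bar v)=(\ell v+\bar\ell\bar v)-(\ell+\bar\ell)\bar v\in J .
\end{equation}
The leading term of $v-\bar v$ is $c_{a,3}-c_{a,1}c_{a,2}$. So $\ell\gamma_{a,3}$ has the same leading term as $\ell(v-\bar v)+\ell(\det V_a-1)\gamma_{a,2}$, and the last product is in $P$. Therefore
\begin{equation}
\label{eq:lg3}
\ell\gamma_{a,3}\in J+F_5 .
\end{equation}

If all $n_a\le3$, the list \eqref{eq:list} contains only the $\ell_i\gamma_{a,3}$, and $F_5\subseteq P$. Eqs.~\eqref{eq:F4} and \eqref{eq:lg3} then show that the anomaly-free spectra are precisely the elements of $J$. We conclude that, \emph{if all $n_a\le3$, a spectrum is anomaly free if and only if}
\begin{equation}
\label{eq:main1}
\Psi\simeq\GG(W^{(1)})\oplus\dots\oplus\GG(W^{(s)})
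\end{equation}
\emph{for some representations $W^{(i)}$ of trivial determinant.} The completion is $\prod_i SU(N_i)$, with one family in each factor.

\subsection{\cp{k} Models}
\label{sec:general}

For larger $n_a$ we must complete the remaining monomials in \eqref{eq:list}. We do this first for the group $K=SU(n)\times U(1)$ with $n\ge4$. Let $W$ be the defining representation of $SU(n)$ and $L$ the unit charge, and write $\gamma_j=\gamma_j(W)$ and $\ell=L-1$. Here $\gamma_1=W-n$ and $\gamma_2$ lie in $F_2$ and have opposite, nonzero $\ch_2$. So
\begin{equation}
d_2=\gamma_1+\gamma_2,\qquad d_j=\gamma_j\quad(3\le j\le n)
\end{equation}
all lie in $F_3$. We will show that each $\ell d_j$ has a completion.

The idea is that the $j$th antisymmetric power of a representation with charge $1/j$ has integer charge. Fix $j$, and choose $N=jm>\max(n,2j)$ with $m$ an integer. On the $j$-fold cover of $K$ there is a one-dimensional representation $M$ with $M^j=L$. Define
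\begin{subequations}
\begin{align}
E&=M\otimes(W+L^{-m}+N-n-1),\\
E_0&=M\otimes(L^{-m}+N-1),\\
Z&=M\otimes(L^{-1}+j-1),
\end{align}
\end{subequations}
where an integer denotes that many singlets. These have dimensions $N$, $N$, $j$ and trivial determinants. A deck transformation multiplies all three by the same $j$th root of unity. They therefore define a homomorphism from $K$ itself to
\begin{equation}
\hat G_j=[SU(N)\times SU(N)\times SU(j)]/\mathbb{Z}_j .
\end{equation}

The cubic anomaly of $\Lambda^j\bb{N}$ is \cite{BG}
\begin{align}
A_j&=\binom{N-3}{j-1}-\binom{N-3}{j-2}\nonumber\\
&=j\binom{N-2}{j-1}-N\binom{N-3}{j-2},
\end{align}
which is positive and divisible by $j$. Regarding $E,E_0,Z$ as the fundamentals of the three factors, take
\begin{equation}
U_j=\Lambda^jE+\Lambda^j\bar E_0+\frac{A_j}{j}\left(\bar E\otimes Z+E_0\otimes\bar Z\right).
\end{equation}
The diagonal $\mathbb{Z}_j$ acts trivially on every term. The anomalies of the three factors are $A_j-A_j$, $-A_j+A_j$ and $(A_j/j)(N-N)$. So $U_j$ is an anomaly-free representation of $\hat G_j$.

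Now restrict to $K$. Since $E-E_0=M\gamma_1$, eq.~\eqref{eq:gamma} gives
\begin{align}
U_j|_K&\simeq\Lambda^jE-\Lambda^jE_0-\frac{A_j}{j}(L+j-1)\gamma_1\nonumber\\
&=\sum_{i=1}^jf_i(L)\,\gamma_i ,
\end{align}
where the $f_i$ are integer Laurent polynomials and $f_j(L)=L$. There is no $i=0$ term because $E$ becomes $E_0$ when $W$ is replaced by $n$ singlets.

Modulo $P$ we may replace $f_i(L)$ by $f_i(1)+b_i\ell$, where $b_i=f_i'(1)$ and $b_j=1$. The part $\sum_if_i(1)\gamma_i$ is equivalent to the restriction of $U_j$ to $SU(n)$. It is an anomaly-free spectrum of a semisimple group, so it lies in $\UU$. Hence $\ell\sum_ib_i\gamma_i\in\UU$. This element must be anomaly free, and its $SU(n)^2U(1)$ anomaly is proportional to $b_2-b_1$. So $b_1=b_2$, and
\begin{equation}
\ell d_j+\sum_{i=2}^{j-1}b_i\,\ell d_i\in\UU .
\end{equation}
Induction on $j$, starting from $j=2$, gives $\ell d_j\in\UU$ for all $j$.

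Return to $H$, and map it to $K$ using $W=V_a\oplus\det\bar V_a$ and any one-dimensional representation $L$. We have
\begin{equation}
\label{eq:split}
\gamma_j(W)=\gamma_{a,j}+(\det\bar V_a-1)\gamma_{a,j-1}.
\end{equation}
For $j\ge3$ this shows that $\ell\gamma_{a,j}$ equals $\ell\gamma_j(W)$ modulo $P$, so $\ell\gamma_{a,j}\in\UU$. For $j\ge4$ the left side of eq.~\eqref{eq:split} is restricted from an anomaly-free spectrum of $SU(n_a+1)$, and the last term is of the type just treated. So $\gamma_{a,j}\in\UU$ as well.

This exhausts the list \eqref{eq:list}. \emph{For every group of the form \eqref{eq:H}, and so for every \cp{k} model,}
\begin{equation}
\label{eq:main2}
\Psi\text{ is anomaly free}\iff\Psi\text{ has a completion.}
\end{equation}
The added fermions are representations of $H$, so they too obey eq.~\eqref{eq:rule}.

\subsection{Simple groups and other gauge algebras}
\label{sec:simple}

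The completions above have several simple factors. One factor is enough if we allow the spectrum to be repeated.

Let $H$ be any compact connected group. Let $\Psi$ be an anomaly-free representation of dimension $N$, with singlets added so that $N\ge3$. It defines a homomorphism $H\to SU(N)$. Put $A=R(SU(N))\otimes\mathbb{Q}$, and let $\mm\subset A$ be the ideal of elements of dimension zero. Let $B=\mathbb{Q}[t_1,\dots,t_N]$ be the ring generated by the eigenvalues of $\Psi$ on a maximal torus of $H$. As $\prod t_i=1$, this is the character ring of the image torus. Let $\phi:A\to B$ be restriction.

Each $t_i-1$ is a root of a monic polynomial whose other coefficients $\pm\phi(\gamma_j)$ lie in $\phi(\mm)$. So $B$ is a finitely generated $A$-module. Moreover, for each $r$ there is an $n$ such that every element of $B$ vanishing to order $n$ at the identity lies in $\mm^rB$. By the Artin-Rees lemma \cite{AM},\footnote{If $A$ is Noetherian, $\mm$ is an ideal and $B'\subseteq B$ are finitely generated modules, there is a $c$ with $\mm^rB\cap B'\subseteq\mm^{r-c}B'$ for all $r\ge c$.} we can choose $r$ so that
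\begin{equation}
\mm^rB\cap\phi(A)\subseteq\phi(\mm^2).
\end{equation}

The leading terms of the $\gamma_j$ generate all invariant polynomials of $SU(N)$. So there is a $y_0\in A$ whose expansion is $\mathrm{tr}_{\bb{N}}X^3$ plus terms of degree at least $\max(n,4)$. The cubic term vanishes on $H$ because $\Psi$ is anomaly free. Thus $\phi(y_0)$ vanishes to order $n$, and $\phi(y_0)=\phi(y_1)$ for some $y_1\in\mm^2$. Elements of $\mm^2$ have no cubic term.

Clearing denominators in $y_0-y_1$ gives a $y\in R(SU(N))$ that restricts to zero on $H$ and has cubic anomaly $m>0$. Then $U=m\bb{N}-y$ is anomaly free, and
\begin{equation}
\label{eq:main3}
U|_H=m\Psi .
\end{equation}
Thus \emph{for some $m\ge1$, $m$ copies of $\Psi$ have a completion with the single factor $SU(N)$.}

This also extends eq.~\eqref{eq:main2} to every compact gauge algebra, if the added matter may carry smaller charges. Pass to a cover $H=S\times T$, with $S$ simply connected and $T$ a torus. Modulo $J$,
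\begin{equation}
\Psi=\Psi|_S+\Psi|_T+\sum_i\ell_iw_i ,
\end{equation}
where the $w_i\in R(S)$ have dimension zero. The first term is its own completion, and the second is in $J$ by Sec.~\ref{sec:low}. The mixed anomalies force $\ch_2(w_i)=0$, so $(L'-1)w_i$ is an anomaly-free spectrum of $S\times U(1)$, with $L'$ the unit charge. Let $m_i$ be the multiple assigned to it by eq.~\eqref{eq:main3}, and pass to a cover of $T$ on which $L_i=(L_i')^{m_i}$. Then $\ell_iw_i=m_i(L_i'-1)w_i$ modulo $P$, and this has a completion. All the groups used here are simply connected.

\section{Phenomenology}
\label{sec:pheno}

The SM gauge algebra has four global forms \cite{Tong}. Three are selected by the \cp1, \cp2 and \cp3 models \cite{HKY1,HKY2}, and the fourth by the Grassmannian $Gr=SU(5)/S(U(3)\times U(2))$ \cite{GN}. Each is of the form \eqref{eq:H} with all $n_a\le3$. Its representations are built from a singlet $L$, a color triplet $C$ and a weak doublet $D$, with the hypercharges in Table~\ref{tab:Y}.

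\begin{table}
\centering
\begin{tabular}{c|c|ccc}
Model & $H$ & $L$ & $C$ & $D$\\
\hline
\cp1 & $U(1)\times SU(3)\times SU(2)$ & $1/6$ & $0$ & $0$\\
\cp2 & $U(2)\times SU(3)$ & $1/3$ & $0$ & $1/6$\\
\cp3 & $U(3)\times SU(2)$ & $1/2$ & $1/6$ & $0$\\
$Gr$ & $S(U(3)\times U(2))$ & $1$ & $-1/3$ & $1/2$
\end{tabular}
\caption{Hypercharges of the basic singlet $L$, triplet $C$ and doublet $D$. In each case $\det C$ and $\det D$ are powers of $L$.}
\label{tab:Y}
\end{table}

\subsection{The general matter content of \cp2 and \cp3}

The generation found in \cite{HKY2} is a single term of eq.~\eqref{eq:main1}. It is $\GG(W)$ for
\begin{equation}
W=(\bb3,\bb1)_{-1/3}\oplus(\bb1,\bb2)_{1/2}.
\end{equation}
Eq.~\eqref{eq:main1} shows that the same structure, an antisymmetric tensor with its antifundamentals, underlies every solution. Families with $N>5$ cannot be avoided. For example, $\GG(\bb3\oplus\bb3)=\bb6\oplus7\times\bar{\bb3}$ is chiral under color, whereas every family with $N=5$ is vector-like under color.

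The number of families can be bounded. Define
\begin{gather}
W_1=L\oplus\bar L,\qquad W_2=C\oplus\det\bar C,\nonumber\\
W_3=D\oplus\det\bar D,
\end{gather}
and $w_i=W_i-\dim W_i$. The ideal $F_2$ is generated by $\ell^2$, $\gamma_2(C)$, $\gamma_3(C)$ and $\gamma_2(D)$. We have $w_1=\bar L\ell^2$, and modulo multiples of $\ell^2$,
\begin{subequations}
\begin{align}
w_2&=-\gamma_2(C)-\gamma_3(C),\\
\bar w_2&=-\det\bar C\,[\gamma_2(C)+2\gamma_3(C)],\\
w_3&=-\gamma_2(D).
\end{align}
\end{subequations}
So $w_1,w_2,\bar w_2,w_3$ also generate $F_2$. The anomaly-free spectra are the elements of $J$, and $\bar w_2u\simeq-w_2\bar u$. The general solution of the anomaly equations is therefore
\begin{equation}
\label{eq:SM}
\Psi\simeq w_1u_1+w_2u_2+w_3u_3,\qquad u_i\in F_2 .
\end{equation}
The $u_i$ are free parameters: each is $\rho-\det\rho-\dim\rho+1$ for an arbitrary $\rho\in R(H)$.

Write $u_i=w'-w''$. By eq.~\eqref{eq:polar},
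\begin{align}
w_iu_i\simeq{}&\GG(W_i\oplus W')+\GG(\bar W')\nonumber\\
&+\GG(\bar W_i\oplus\bar W'')+\GG(W'').
\end{align}
Hence \emph{every anomaly-free spectrum of any of the four groups is equivalent to a sum of at most twelve Georgi-Glashow families.} In each $SU(N)$ factor, the gauge bosons and fermions give the asymptotically free one-loop coefficient $\frac{11}{3}N-\frac23(N-3)=3N+2$.

Eq.~\eqref{eq:main1} also applies when further compact $U(1)$ factors are added to the SM. So all the anomaly-free extensions counted in \cite{Flat} have semisimple completions, once fermions that are vector-like under the extended group are allowed.

\subsection{Simply connected unification and \cp6}

A unified Lie algebra explains the rule \eqref{eq:rule} by itself if \emph{all} of its representations obey the rule. This is equivalent to asking that $H$ map into the simply connected group $\hat G$. Sec.~\ref{sec:low} achieves this for $k\le3$, but Sec.~\ref{sec:general} used quotients by $\mathbb{Z}_j$. We now determine when quotients are needed.

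Take $H=U(k)$, with $L=\det V$, $\ell=L-1$, $\gamma_j=\gamma_j(V)$ and $p_r=\mathrm{tr}_VX^r$. For $k\ge5$ the polynomials $p_1,\dots,p_5$ are independent. For $r\le5$, let $\alpha_r(\Psi)$ be the coefficient of $p_r/r!$ in $\ch_r(\Psi)$. Let $\beta(\Psi)$ be the coefficient of $p_1p_4/4!$ in $\ch_5(\Psi)$. A product of invariants of degrees 2 and 3 contains no $p_4$, so $\beta$ vanishes on $J$.

The generating function
\begin{align}
\sum_js^j\,\mathrm{tr}_{\Lambda^jV}e^X&=(1+s)^k\exp\sum_{r\ge1}\kappa_r\frac{p_r}{r!},\nonumber\\
\kappa_r&=\sum_{n\ge1}(-1)^{n-1}n^{r-1}s^n,
\label{eq:gen}
\end{align}
shows that $\alpha_r$ and $\beta$ are integers on each $\Lambda^jV$. They are also integers on $\bar L$, whose expansion is $e^{-p_1}$. On products,
\begin{align}
\alpha_r(\Psi\Psi')={}&\alpha_r(\Psi)\dim\Psi'+\alpha_r(\Psi')\dim\Psi,\nonumber\\
\beta(\Psi\Psi')={}&\beta(\Psi)\dim\Psi'+\beta(\Psi')\dim\Psi\nonumber\\
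&+\alpha_1(\Psi)\alpha_4(\Psi')+\alpha_4(\Psi)\alpha_1(\Psi').
\end{align}
So they are integers on all of $R(H)$.

The same formulas with $p_1=0$ apply to $SU(N)$ for $N\ge5$. Since $n^4\equiv n^2\pmod{12}$, they give $\alpha_5\equiv\alpha_3\pmod{12}$ for every representation.\footnote{Yuan \cite{Yuan} uses this congruence and product rule to show that the $Spin(10)$ spinor arises from anomaly-free $SU(N)$ spectra only in multiples of 12.} For a representation $U$ of $SU(N)$, $\ch_5(U)$ is $\alpha_5(U)p_5/5!$ plus a multiple of $p_2p_3$. If $U$ is anomaly free and $W:H\to SU(N)$, it follows that
\begin{equation}
\label{eq:12}
\beta(U|_H)=\alpha_5(U)\,\beta(W)\in12\mathbb{Z}.
\end{equation}

We first treat $k=4,5$. Let $J'$ be spanned by $J$ and the $\gamma_j(V\oplus\bar L)$ with $4\le j\le k+1$. Every element of $J'$ has a simply connected completion. Modulo $J'$, eq.~\eqref{eq:split} gives
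\begin{equation}
\gamma_j=\ell\gamma_{j-1}\quad(4\le j\le k),\qquad\ell\gamma_k=0 .
\end{equation}
Combine this with eqs.~\eqref{eq:F4}, \eqref{eq:list} and \eqref{eq:lg3}. For $k=4$, every anomaly-free spectrum is in $J'$. For $k=5$, every one is an integer multiple of $\ell\gamma_4$ modulo $J'$.

For $k=5$, $\beta$ vanishes on $J'$ by eq.~\eqref{eq:12}, because $\beta(V\oplus\bar L)=0$. Newton's identities give $c_4=-p_4/4+\dots$ and $c_5=-p_1p_4/4+\dots$, so $\beta(\ell\gamma_4)=-6$. The representation $V\otimes L$ has determinant $L^6$, a square, so it defines a homomorphism $U(5)\to Spin(10)$. One half-spinor restricts to $\Sigma=L^{-3}\Lambda^{\rm even}(V\otimes L)$, and
\begin{align}
\Sigma-\bar\Sigma&=-L^{-3}\gamma_5(V\otimes L),\nonumber\\
2\,\ch_5(\Sigma)&=-(c_5+p_1c_4+p_1^2c_3+p_1^3c_2+2p_1^5).
\end{align}
Thus $\beta(\Sigma)=6$, and $\Sigma=-\ell\gamma_4$ modulo $J'$. The spinor supplies the one missing generator.

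Now let $k\ge6$, and let $U$ be an anomaly-free representation of a simply connected group $\prod_iG_i$ with simple factors $G_i$. Up to singlets, $U-\sum_iU|_{G_i}$ is a sum of products of elements of dimension zero, and these restrict to $P$. Each $U|_{G_i}$ is anomaly free. So it is enough to compute $\beta$ for one simple factor.

The factor contributes nothing if $SU(k)$ maps to it trivially, or if it has no invariant polynomial of degree 5. That leaves $SU(N)$ with $N\ge k$, where eq.~\eqref{eq:12} applies, and the groups $Spin(10)$ and $E_6$. The vector of $Spin(10)$ is too small to be a nontrivial self-conjugate representation of $SU(k)$.

Suppose that $U(k)\to E_6$ is nontrivial on $SU(k)$. If the center mapped trivially, the $\bb{27}$ would be a nontrivial representation of $SU(k)/\mathbb{Z}_k$. Its weights would include all $k(k-1)\ge30$ roots, which is impossible. So the image has rank $k$. This forces $k=6$ and the regular embedding, under which $\bb{27}=\bb{15}_0\oplus\bar{\bb6}_q\oplus\bar{\bb6}_{-q}$ up to conjugation \cite{Slansky}. A neutral $\bb{15}$ violates eq.~\eqref{eq:rule}, so this case is excluded too.

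Hence for $k\ge6$ a simply connected completion requires $\beta(\Psi)\in12\mathbb{Z}$. But consider
\begin{equation}
\Psi_k=\ell\left[\Lambda^2V-(k-2)V-L+\binom{k-1}{2}\right].
\end{equation}
By eq.~\eqref{eq:gen} the bracket lies in $F_3$, so $\Psi_k$ is anomaly free. The bracket has $\alpha_4=(k-8)-(k-2)$, so $\beta(\Psi_k)=-6$. For $k=6$, labeling multiplets by their central charge,
\begin{align}
\Psi_6\simeq{}&\bb{15}_8\oplus\overline{\bb{15}}_{-2}\oplus4\times(\bb6_1\oplus\bar{\bb6}_{-7})\nonumber\\
&\oplus\bb1_{-12}\oplus11\times\bb1_6 .
\end{align}
We conclude that \emph{every anomaly-free spectrum of $U(k)$ has a simply connected completion if and only if $k\le5$.} The spectra $\Psi_k$ with $k\ge6$ do have completions, by eq.~\eqref{eq:main2}. In each of them, however, the unified Lie algebra has representations that violate eq.~\eqref{eq:rule}.

\section{Discussion and Conclusions}
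\label{sec:conc}

We have extended the derivation of a generation in the \cp2 and \cp3 models to a description of all their anomaly-free matter. Minimality is what selects a single family with $N=5$. The decomposition into Georgi-Glashow families follows from charge quantization and anomaly cancellation alone, and eq.~\eqref{eq:SM} gives the general solution.

The results also measure how far an NLSM differs from a unified theory. For every $k$, the freedom to use incomplete multiplets produces no chiral spectrum beyond those of semisimple gauge theories. For the SM algebra, no chiral spectrum can distinguish the NLSM even from a product of $SU(N)$ groups. Among the groups $U(k)$, the first distinction appears at $k=6$, and it concerns only the global form of the unified group.

These statements are about representations and local anomalies. The completions can be large, and we have not built their Higgs sectors or analyzed global anomalies. We have not tried to optimize the number twelve. Finally, the multiple $m$ in eq.~\eqref{eq:main3} cannot always be 1, as the spectra $\Psi_k$ show. We do not know whether a single copy of every anomaly-free spectrum of the SM algebra has a completion in a simple group.

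\end{document}
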